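# A short proof of Schumacher's positivity theorem for the relative canonical bundle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schumacher proved that in a nowhere infinitesimally trivial family of canonically polarized manifolds, the fibrewise Kähler–Einstein metrics give the relative canonical bundle strictly positive curvature. We give a proof with no tensor calculus. Every tangent vector transverse to a fibre extends to a local holomorphic field whose squared length $u$ satisfies $\Delta u=u$ at the given point. The theorem then follows from Pythagoras' theorem and the maximum principle. We also prove Schumacher's Weil–Petersson lower bound without heat kernels, and we allow singular bases.

## 1. Introduction

### The theorem

Let $f:\mathcal X\to S$ be a proper holomorphic submersion whose fibres $X_s$ are connected, have dimension $n\ge1$, and have ample canonical bundle. The base is a complex space, which we take to be smooth until §4.

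By Aubin and Yau [A, Y], each fibre has a unique Kähler–Einstein metric $i\,g_{\alpha\bar\beta}\,dz^\alpha\wedge d\bar z^\beta$ of Ricci curvature $-1$. It depends smoothly on $s$ by the implicit function theorem. We use only holomorphic coordinates $(z,s)$ in which $f(z,s)=s$. In every such chart the Kähler–Einstein equation reads

$$
\phi=\log\det g,\qquad g_{\alpha\bar\beta}=\partial_\alpha\partial_{\bar\beta}\phi. \tag{1}
$$

The induced metric $e^{-\phi}$ on $K_{\mathcal X/S}$ has curvature $\omega=i\partial\bar\partial\phi$, a global form on $\mathcal X$. Write $\langle V,W\rangle=\partial\bar\partial\phi(V,\overline W)$ for the corresponding Hermitian form on $(1,0)$-vectors. On vertical vectors it is the Kähler–Einstein metric, so it is positive definite there.

Let $\rho_s:T_sS\to H^1(X_s,TX_s)$ be the Kodaira–Spencer map. The family is *nowhere infinitesimally trivial* if every $\rho_s$ is injective. The Weil–Petersson seminorm $\|\tau\|_{WP}$ is the $L^2$ norm of the harmonic representative of $\rho_s(\tau)$. Equivalently, it is the least $L^2$ norm of a Dolbeault representative.

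**Theorem** (Schumacher [S2, Main Theorem and §4]). *Let $V$ be a tangent vector of $\mathcal X$ at a point of $X_s$.*

**(a)** *We have $\langle V,V\rangle\ge0$, with strict inequality if $\rho_s(f_*V)\neq0$. In particular, if the family is nowhere infinitesimally trivial, then $\omega$ is strictly positive on $\mathcal X$.*

**(b)** *There is an explicit function $P_n>0$, depending only on $n$, such that*
$$
\langle V,V\rangle\ \ge\ P_n(\operatorname{diam}X_s)\,\|f_*V\|_{WP}^2 .
$$

Part (a) contains the Main Theorem of [S2]. Part (b) is its quantitative refinement, which over a disc says that $\omega^{n+1}/(n+1)!\ge P_n\,f^*\omega^{WP}\wedge\omega^n/n!$.

### Earlier proofs

The proofs of strict positivity that I know work over a disc, with the horizontal lift and its squared length:
$$
v=\partial_s-g^{\bar\beta\alpha}\phi_{s\bar\beta}\,\partial_\alpha,
\qquad
c=\phi_{s\bar s}-g^{\bar\beta\alpha}\phi_{s\bar\beta}\phi_{\alpha\bar s}.
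$$
Their main step is to compute the fibre Laplacian of $c$ and obtain Schumacher's identity $(1-\Delta)c=|\bar\partial v|^2$.

- Schumacher [S1, S2], building on work of Siu and Wolpert, first proves that $\bar\partial v$ is harmonic by commuting covariant derivatives. He then differentiates both terms of $c$ and simplifies, using harmonicity and a second curvature commutation.
- Păun [P, §3.2] proves a twisted version in geodesic coordinates on the fibre, without using harmonicity. He expands the Laplacian of the second term of $c$ into four kinds of terms. These are evaluated using the curvature tensor and several derivatives of the equation, and then recombined.
- Berman [B] proves a parabolic version. Wan and Wang [WW] prove a version for arbitrary relative Kähler fibrations.

Given the identity, (a) follows from the strong maximum principle, a remark that [S2, §3] credits to Berndtsson. For (b), Schumacher expresses $(1-\Delta)^{-1}$ through the heat kernel and applies the Cheeger–Yau estimate [CY].

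Semipositivity has also been proved by heavier methods. Tsuji [T] uses iterated Bergman kernels. Li, Păun, Wang and Zhou [LPWZ] use Perron envelopes and local Bergman kernels for twisted equations in big classes, and rely on Păun's computation in the smooth case.

### What is new

The statement, the function $c$ and the final use of the maximum principle come from the work above. The contribution here is to replace the main computation by Lemma 1 and Pythagoras' theorem, an argument I have not found in the literature.

We regard $c$ as the *minimum* of $\langle V,V\rangle$ over all lifts $V$ of $\partial_s$. Instead of differentiating a formula for this minimum, we touch it from above by the squared length of a *holomorphic* lift. That lift is found by normalizing the metric in the *base* direction rather than along the fibre.

The formulas for $v$ and $c$ displayed above are then never used. No connection, curvature tensor, commutation rule or harmonic form appears. Equation (1) is differentiated only by $\partial_s\partial_{\bar s}$, at one point, and gives one term on each side.

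Section 2 is the complete proof of (a) over a smooth base. Section 3 proves (b), with a radial integration by parts in place of the heat kernel. Section 4 treats singular bases.

Two standard devices lie behind Lemma 1. One is the normal holomorphic frame of a Hermitian bundle. The other is the extension of an extremal vector to a convenient local field, as in Hamilton's maximum principle for tensors [H].

## 2. Proof of the main theorem

For vertical $V$ there is nothing to prove. Otherwise, restrict the family to a disc in $S$ tangent to $f_*V$. Both $\omega$ and $\rho$ are compatible with this restriction. So we may assume that $S$ is a disc with coordinate $s$, that $V$ is based at a point of $X=X_0$, and that $ds(V)=1$.

Call a vector or vector field a *lift* if $ds$ takes the value $1$ on it. For any smooth lift $v$ along $X$, the $TX$-valued form $\bar\partial v$ represents $\rho_0(\partial_s)$, by the definition of $\rho_0$. Let $\Delta=g^{\bar\beta\alpha}\partial_\alpha\partial_{\bar\beta}$ be the Laplacian on functions on $X$.

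**Lemma 1.** *Every lift $V$ at a point $p\in X$ extends to a holomorphic lift $\xi$ near $p$ such that $u=\langle\xi,\xi\rangle$ satisfies $\Delta u(p)=u(p)$.*

*Proof.* Take coordinates $(z,s)$ centred at $p$. After a linear change, $g=I$ and $\partial_s=V$ at $p$.

Now substitute $z=(I+sB)z'$, with $B$ a constant matrix. This preserves both conditions. Along the disc $z=0$ it replaces $g$ by $(I+sB)^{T}\,g\,\overline{(I+sB)}$, so it adds $B^T$ to $\partial_sg(p)$. We may therefore assume that $\partial_sg(p)=0$.

Take $\xi=\partial_s$ in these coordinates, so that $u=\phi_{s\bar s}$. By (1), at $p$,
$$
u=\partial_s\operatorname{tr}\big(g^{-1}\partial_{\bar s}g\big)
=\operatorname{tr}\big(\partial_s\partial_{\bar s}g\big)
=\sum_\alpha\phi_{s\bar s\alpha\bar\alpha}
=\Delta u. \qquad\square
$$

*Proof of (a).* Since the form is positive definite on $TX$, there is a unique lift $v$ along $X$ orthogonal to $TX$, and it is smooth. Put $c=\langle v,v\rangle$. Any other lift $\xi$ differs from $v$ by a vertical vector, so Pythagoras' theorem gives
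$$
\langle\xi,\xi\rangle=c+|\xi-v|^2\ \ge\ c. \tag{2}
$$

Fix $p\in X$. Apply Lemma 1 to $v(p)$ and put $w=\xi-v$, so that $u=c+|w|^2$. Since $w(p)=0$, the only terms of $\Delta|w|^2$ that survive at $p$ have one derivative on $w$ and one on $\bar w$. Since $\xi$ is holomorphic, $\bar\partial w=-\bar\partial v$. At $p$ we have $c=u=\Delta u$, and hence
$$
c-\Delta c\;=\;\Delta|w|^2\;=\;\sum_{\alpha,\beta}\Big(|\partial_\beta w^\alpha|^2+|\partial_{\bar\beta}w^\alpha|^2\Big)\;\ge\;|\bar\partial v|^2 .
$$
As $p$ was arbitrary,
$$
c-\Delta c\ \ge\ |\bar\partial v|^2\quad\text{on }X. \tag{3}
$$

Hopf's strong maximum principle [GT, Theorem 3.5] says that on a connected manifold, a $C^2$ function with $\Delta c-c\le0$ that attains a nonpositive minimum is constant. Since $X$ is compact, either $c>0$ everywhere or $c$ is a constant $\le0$. In the second case, (3) forces $c=0$ and $\bar\partial v=0$, so $\rho_0(\partial_s)=0$. Together with (2), this proves (a). $\square$

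## 3. The Weil–Petersson bound

Give $X$ the Riemannian metric of the Kähler form $\omega|_X$. It has real dimension $2n$, Ricci curvature $-1$, volume form $d\mu=\omega^n/n!$, and Laplace–Beltrami operator $2\Delta$.

Put $b=\sqrt{2n-1}$, and let $a>0$ solve $a(a+b)=2$. Let $\sigma$ be the area of the unit sphere in $\mathbb R^{2n}$. Define
$$
j(r)=\big(b\sinh(r/b)\big)^{2n-1},\qquad
G(r)=\int_r^\infty\frac{e^{-at}}{j(t)}\,dt,\qquad
P_n=\frac{2}{\sigma}\,G .
$$
The statement in [S2] asserts the existence of a positive function $P_n$. The one constructed there is given by a different integral.

We use Bishop's comparison theorem [C, §III.4] in the following form. Take geodesic polar coordinates $(r,\eta)$ about a point, where $\eta$ is a unit vector and $r$ runs up to the cut distance $\ell(\eta)$. These coordinates cover $X$ up to a null set. If $d\mu=\theta(r,\eta)\,j(r)\,dr\,d\eta$, then $\theta\ge0$ is nonincreasing in $r$, and $\theta(0,\eta)=1$.

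The next lemma is a comparison argument of classical type, an elliptic counterpart of [CY].

**Lemma 2.** *If $c\ge0$ is smooth on $X$ and $\chi=c-\Delta c\ge0$, then*
$$
\min_X c\ \ge\ P_n(\operatorname{diam}X)\int_X\chi\,d\mu .
$$

*Proof.* Since $j'/j=b\coth(r/b)\ge b$, we have $j(t)\ge j(r)e^{b(t-r)}$ for $t\ge r$. Therefore
$$
2jG\le \frac{2e^{-ar}}{a+b}=ae^{-ar},\qquad jG'=-e^{-ar}. \tag{4}
$$

Let $r$ be the distance from a point $p$. By (4), $G(r)$ and $G'(r)$ are integrable on $X$. Apply Green's formula to the Lipschitz functions $\min(G(r),k)$ and let $k\to\infty$. Using (4) again, we get
$$
2\int_XG(r)\chi\,d\mu
=\int_X\big(2Gc+G'\,\partial_rc\big)\,d\mu
\le\int\!\!\int_0^{\ell(\eta)}-\partial_r\big(e^{-ar}c\big)\,\theta\,dr\,d\eta .
$$

With $h=e^{-ar}c\ge0$, the inner integral equals
$$
c(p)-h(\ell)\theta(\ell)+\int_0^\ell h\,\partial_r\theta\,dr\ \le\ c(p).
$$
Since $G$ is decreasing and $\chi\ge0$, it follows that $2G(\operatorname{diam}X)\int_X\chi\,d\mu\le\sigma\,c(p)$. $\square$

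*Proof of (b).* Reduce to a disc as in §2, where we showed that $c\ge0$. By (2), Lemma 2 and (3), every lift $V$ satisfies
$$
\langle V,V\rangle\ \ge\ \min_X c\ \ge\ P_n(\operatorname{diam}X)\int_X|\bar\partial v|^2\,d\mu\ \ge\ P_n(\operatorname{diam}X)\,\|\partial_s\|_{WP}^2 .
$$
The last step uses only that $\bar\partial v$ represents $\rho_0(\partial_s)$. $\square$

## 4. Singular and nonreduced bases

As in [S2], the general case reduces to a family over a double point.

Embed the germ $(S,0)$ minimally in an open set $\Omega\subset\mathbb C^m=T_0S$. Its ideal $J$ then lies in the square of the maximal ideal at $0$. Locally $\mathcal X=U\times S$ with $U\subset\mathbb C^n$. Smooth functions on $U\times S$ are smooth functions on $U\times\Omega$ modulo the ideal $(J,\bar J)$.

The Kähler–Einstein potentials are smooth in this sense and satisfy (1) modulo $(J,\bar J)$. This is the standard construction that gives the theorem its meaning over a singular base [FS, §12]. One trivializes the family differentiably, extends the coefficients of the Monge–Ampère equation from $S$ to $\Omega$, and applies the implicit function theorem. The linearization at $s=0$ is the invertible operator $\Delta-1$.

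The elements of $J$ vanish to second order at $0$, so $\partial\bar\partial$ of any element of $(J,\bar J)$ vanishes along $s=0$. Hence $\langle\cdot,\cdot\rangle$ is well defined on the Zariski tangent spaces $T_p\mathcal X=T_p(U\times\Omega)$ for $p\in X=X_0$.

Given $V$ with $\tau=f_*V\ne0$, restrict the family to the double point $\{s\tau:s^2=0\}\subset S$. Along $X$, the Zariski tangent spaces of the restricted family form a holomorphic extension of $\mathcal O_X$ by $TX$ with class $\rho_0(\tau)$. So lifts and $\bar\partial v$ have the same meaning as before.

In each chart, $\phi$ and $g$ are now represented by smooth functions of $(z,s)$ satisfying (1) modulo $(s^2,\bar s^2)$. The proof above used only (1) at $s=0$ and its $\partial_s\partial_{\bar s}$-derivative at $s=0$. Neither is affected by terms in $(s^2,\bar s^2)$. Thus §§2–3 apply unchanged and prove (a) and (b) for all Zariski tangent vectors.

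In particular, if $\rho_0$ is injective, then $\phi$ is strictly plurisubharmonic in the ambient space $U\times\Omega$ near each point of $U\times\{0\}$. This is strict positivity of $\omega$ on the complex space $\mathcal X$. $\square$

## 5. Remarks

These are not needed for the proof.

1. **Semipositivity needs only Lemma 1.** Minimize $\langle V,V\rangle$ over all lifts at all points of $X$. The minimum exists because $X$ is compact and the form is positive definite on $TX$. For a minimizer $V$ at $p$, the function $u$ of Lemma 1 has a local minimum on $X$ at $p$. So $\langle V,V\rangle=u(p)=\Delta u(p)\ge0$.

2. **Schumacher's identity follows.** In §2, orthogonality gives $g_{\alpha\bar\beta}w^\alpha=\phi_{s\bar\beta}$. Applying $\partial_\gamma$ at $p$ gives $\partial_\gamma w^\beta=\partial_sg_{\gamma\bar\beta}=0$. So (3) is an equality.

3. **So does Păun's twisted identity.** Suppose that $\log\det g=\phi-\psi$, with $g_{\alpha\bar\beta}=\phi_{\alpha\bar\beta}$ and with $i\partial\bar\partial\phi$ and $i\partial\bar\partial\psi$ globally defined. The display in Lemma 1 becomes $u-\psi_{s\bar s}=\Delta u$. Since $\partial_s=v$ at $p$, the same argument yields $(1-\Delta)c=|\bar\partial v|^2+\partial\bar\partial\psi(v,\bar v)$.

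## References

[A] T. Aubin, *Équations du type Monge–Ampère sur les variétés kählériennes compactes*, Bull. Sci. Math. 102 (1978), 63–95.

[B] R. J. Berman, *Relative Kähler–Ricci flows and their quantization*, Anal. PDE 6 (2013), 131–180; arXiv:1002.3717.

[C] I. Chavel, *Riemannian Geometry: A Modern Introduction*, 2nd ed., Cambridge University Press, 2006.

[CY] J. Cheeger and S.-T. Yau, *A lower bound for the heat kernel*, Comm. Pure Appl. Math. 34 (1981), 465–480.

[FS] A. Fujiki and G. Schumacher, *The moduli space of extremal compact Kähler manifolds and generalized Weil–Petersson metrics*, Publ. RIMS 26 (1990), 101–183.

[GT] D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

[H] R. S. Hamilton, *Three-manifolds with positive Ricci curvature*, J. Differential Geom. 17 (1982), 255–306.

[LPWZ] Y. Li, M. Păun, Z. Wang and X. Zhou, *Psh variation of singular Kähler–Einstein metrics and invariance of plurigenera for smooth Kähler families*, arXiv:2610.07826.

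[P] M. Păun, *Relative adjoint transcendental classes and Albanese maps of compact Kähler manifolds with nef Ricci curvature*, arXiv:1209.2195.

[S1] G. Schumacher, *Positivity of relative canonical bundles for families of canonically polarized manifolds*, arXiv:0808.3259.

[S2] G. Schumacher, *Positivity of relative canonical bundles and applications*, Invent. Math. 190 (2012), 1–56; arXiv:1201.2930.

[T] H. Tsuji, *Dynamical construction of Kähler–Einstein metrics*, Nagoya Math. J. 199 (2010), 107–122.

[WW] X. Wan and X. Wang, *Curvature of the base manifold of a Monge–Ampère fibration and its existence*, arXiv:1908.03955.

[Y] S.-T. Yau, *On the Ricci curvature of a compact Kähler manifold and the complex Monge–Ampère equation, I*, Comm. Pure Appl. Math. 31 (1978), 339–411.
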